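\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Monotone Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every probability measure $\mu$ on the real line, we decide whether the sums of monotone independent random variables with law $\mu$ are recurrent, and whether they satisfy the ratio limit theorem. No moment, symmetry or regularity is assumed. The answers are explicit integral tests, and both have a classical meaning. The monotone walk is recurrent exactly when the classical walk is recurrent after each step is multiplied by an independent exponential variable. The ratio limit theorem holds exactly when the classical walk with law $\mu$ spends infinite expected time in both half-lines. The same tests determine the hyperbolic step of every parabolic self-map of the half-plane, and decide conservativity and exactness for all inner functions preserving Lebesgue measure.
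\end{abstract}

keywords: Monotone independence; recurrence; ratio limit theorem; hyperbolic step; inner functions

\section{Introduction}
Monotone independence \cite{Mur} is one of the basic notions of independence in quantum probability. Hasebe and Saigo \cite{HS} studied the sum $N.X$ of $N$ monotone independent copies of $X$ as a function of $N$. They defined the monotone cumulants as the linear terms of its moments, and obtained from them the central limit theorem and the law of small numbers. Weak limits of normalized sums have since been treated without moment assumptions \cite{AW, SH, Wan}. The classical theory of random walks also has a second part, concerning sums without normalization. Its basic results are the recurrence criteria \cite{CF, Orn, Spi, Sto} and the ratio limit theorems. The monotone counterparts have been available only for special step distributions.

The law of $N.X$ is described by the $N$-th iterate of the reciprocal Cauchy transform $F$ of $X$, so these questions also belong to iteration theory. Recurrence corresponds to the conservativity problem for inner functions \cite{Aar1, DM}. The ratio limit theorem corresponds to the problem of deciding whether a parabolic map has zero or positive hyperbolic step \cite{Pom}. The known general criteria require knowledge of the iterates. Explicit conditions for conservativity were found for compactly supported measures and for odd maps \cite{Aar1}, and in the domain of attraction of the normal law \cite{Wan}; see also \cite{ASW}. The hyperbolic step was determined under additional hypotheses, notably the existence of a second angular derivative \cite{CDP} or of a first moment \cite{CCR}. To our knowledge, neither problem had been solved for all $F$.

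In the present paper we solve both. After the preliminaries of Section \ref{walks}, we show in Section \ref{recurrence} that the monotone random walk is recurrent if and only if
\[
\int_1^\infty \im\frac{1}{iy-F(iy)}\,\frac{dy}{y}=\infty .
\]
In Section \ref{step}, we characterize positive hyperbolic step, that is, the failure of the ratio limit theorem, by a comparison between the two tails of the Herglotz measure of $F$. In Section \ref{classical}, we identify both tests with properties of classical random walks. Section \ref{inner} contains the consequences for inner functions, and examples.

The guiding idea comes from cumulants. For a monotone convolution semigroup with compact supports, the monotone cumulants are the coefficients of a vector field, and the Green function is obtained by integrating the reciprocal of this field. A general law does not belong to a semigroup. It turns out that the first difference $F(z)-z$ can always replace the vector field, because the errors committed along an orbit telescope.

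\section{Monotone random walks}\label{walks}
For a probability measure $\mu$ on $\R$ we put $G_\mu(z)=\int\frac{\mu(dt)}{z-t}$ and $F_\mu=1/G_\mu$. The monotone convolution is defined by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$. It is the law of a sum of monotone independent random variables; see \cite{FHS}. Thus, if $X$ has law $\mu$, then $N.X$ has law $\mu^{\rhd N}$. This is also the law at time $N$ of the Markov chain studied in \cite{LM}.

\begin{defi}
Let $U=\sum_{n\ge0}\mu^{\rhd n}$. \\
(1) We call $\mu$ \emph{recurrent} if $U(J)=\infty$ for every nonempty open interval $J$, and \emph{transient} if $U$ is finite on bounded sets. \\
(2) We say that $\mu$ has the \emph{ratio limit property} if, for some $c_n>0$, the measures $\mu^{\rhd n}/c_n$ converge vaguely to Lebesgue measure.
\end{defi}

The transforms $F=F_\mu$ are exactly the maps
\begin{equation}\label{nev}
F(z)=z+A(z),\quad A(z)=\beta+\int_\R K(t,z)\,\rho(dt),\quad K(t,z)=\frac{1+tz}{t-z},
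\end{equation}
where $\beta\in\R$ and $\rho$ is a finite positive measure. \emph{Throughout the paper we assume $\mu\ne\delta_0$.} The maps (\ref{nev}) are then exactly the parabolic self-maps of the upper half-plane $\Cp$ with Denjoy--Wolff point $\infty$. For a point mass all our theorems are checked immediately. So in the proofs we assume $\rho\neq0$, in which case $A$ maps $\Cp$ into itself. We put
\[
\tau(dt)=(1+t^2)\rho(dt),\qquad I(z)=\int_\R\frac{\tau(dt)}{|t-z|^2},\qquad H(z)=\im\frac{-1}{z}.
\]
Direct computation gives
\begin{equation}\label{diff}
A(\zeta)-A(z)=(\zeta-z)\int_\R\frac{\tau(dt)}{(t-z)(t-\zeta)},\qquad \im F(z)=(1+I(z))\im z .
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line.

Let $d$ be the hyperbolic distance, given by the metric $|dz|/\im z$. We use three standard facts.
\begin{itemize}
\item[(H1)] Holomorphic self-maps of $\Cp$ do not increase $d$.
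\item[(H2)] If $d(z,\zeta)\le r$, then $|\zeta-t|/|z-t|$ for $t\in\R$, and $u(\zeta)/u(z)$ for positive harmonic $u$, lie in $[e^{-r},e^r]$.
\item[(H3)] Hyperbolic discs are Euclidean discs, and hence convex.
\end{itemize}
The step of $F$ at $z$ is
\[
s(z)=\frac{|A(z)|}{\sqrt{\im z\,\im F(z)}}=2\sinh\frac{d(z,F(z))}{2}.
\]
It does not increase along orbits. We write $F^n$ for the $n$-th iterate, and $z_n=x_n+iy_n=F^n(i)$. The sequence $y_n\ge1$ is increasing, and $z_n\to\infty$ by the Denjoy--Wolff theorem.

\begin{thm}[Pommerenke \cite{Pom}]\label{pom}
We have $y_{n+1}/y_n\to1$, and the limit $b=\lim(x_{n+1}-x_n)/y_n\in\R$ exists. The functions $g_n=(F^n-x_n)/y_n$ converge locally uniformly to a map $g:\Cp\to\Cp$ with $g\circ F=g+b$. If $b=0$, then $g\equiv i$.
\end{thm}

The map $F$ is said to have \emph{zero step} if $b=0$, and \emph{positive step} otherwise. In the first case $s$ tends to $0$ along every orbit. In the second case $s(z_n)\to|b|$ and $|x_n|\to\infty$. Moreover $|x_n|/y_n\to\infty$, because $(x_n-x_{n-k})/y_n\to kb$ for each $k$.

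The next proposition translates our two questions into the language of iteration. It is essentially known \cite{Aar1, DM}.

\begin{prop}\label{dict}
(1) $\mu$ has the ratio limit property if and only if $F$ has zero step. \\
(2) $\mu$ is transient if $\sum_n H(z_n)<\infty$, and recurrent otherwise.
\end{prop}
\begin{proof}
(1) The Poisson integral of $\mu^{\rhd n}$ is $H\circ F^n/\pi$. Whether or not $b=0$, we have
\[
\frac{H(F^n(z))}{H(z_n)}=\frac{|z_n|^2\,\im g_n(z)}{|x_n+y_ng_n(z)|^2}\longrightarrow \im g(z).
\]
Hence $\pi\mu^{\rhd n}/H(z_n)$ converges vaguely to the measure $\lambda$ on $\R$ in the Herglotz representation of $\im g$. If $b=0$, then $\lambda$ is Lebesgue measure. Suppose that $b\ne0$ and that $\lambda$ is a multiple of Lebesgue measure, possibly zero. Then $\im g=a\im z+a'$. Since $\im g\circ F=\im g$, we get $a=0$. So $g$ is constant, which contradicts $b\ne0$. Thus $\lambda$ is not such a multiple, and the ratio limit property fails.

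(2) We have $\int(1+t^2)^{-1}U(dt)=\sum_n H(z_n)$, which gives the first assertion. If $b\neq0$, then $H(z_n)\le y_n/x_n^2\le C|1/x_n-1/x_{n+1}|$ for large $n$, and $x_n$ is eventually monotone. So the series converges. Therefore divergence implies $b=0$, and the vague convergence in (1) gives recurrence.
\end{proof}

\section{Recurrence}\label{recurrence}
We define, for $z\in\Cp$,
\[
h(z)=\int_i^z\frac{d\zeta}{A(\zeta)},\qquad W(z)=-\int_i^z\frac{d\zeta}{\zeta A(\zeta)},\qquad V=\im W .
\]
Along the flow of the vector field $A$, the function $h$ would measure time, and $V$ would be the time integral of $H$. We first show how much of this survives for the iteration.

\begin{prop}\label{one}
Let $\im w\ge1$, $d(w,F(w))\le r$ and $w_n=F^n(w)$. Then for all $N$,
\begin{gather}
|h(w_N)-h(w)-N|\le C\log\im w_N, \label{abel}\\
c\sum_{n<N}H(w_n)-C\le V(w_N)-V(w)\le C\sum_{n<N}H(w_n)+C, \label{green}
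\end{gather}
where the constants depend only on $r$.
\end{prop}
\begin{proof}
Let $\zeta=w_n+\theta A(w_n)$ with $0\le\theta\le1$. By (H1) and (H3), $d(\zeta,w_n)\le r$. From (\ref{diff}) and (H2) we get $|A(\zeta)-A(w_n)|\le e^r|A(w_n)|I(w_n)$. Applying (H1) to $A$ and then (H2), we get $|A(w_n)|\le e^r|A(\zeta)|$. Hence
\begin{equation}\label{key}
\Big|\frac{A(w_n)}{A(\zeta)}-1\Big|\le e^{2r}I(w_n).
\end{equation}
Put $v_n=\im w_n$. We integrate along the segment from $w_n$ to $w_{n+1}$, on which $|\zeta|\ge v_n$, and obtain
\begin{align*}
h(w_{n+1})-h(w_n)&=1+O(I(w_n)),\\
V(w_{n+1})-V(w_n)&=\int_0^1H(\zeta)\,d\theta+O(I(w_n)/v_n).
\end{align*}
By (H2), the last integral lies between $e^{-r}H(w_n)$ and $e^rH(w_n)$. Finally $1+I(w_n)=v_{n+1}/v_n\le e^r$, so that
\[
I(w_n)\le C\log\frac{v_{n+1}}{v_n},\qquad \frac{I(w_n)}{v_n}\le e^r\Big(\frac1{v_n}-\frac1{v_{n+1}}\Big).
\]
Both errors telescope, and the conclusion follows.
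\end{proof}

\begin{rem}
Primitives of $1/(F-\mathrm{id})$ are classical approximate solutions of Abel's equation. An estimate close to (\ref{key}) is used by Soong and Hasebe \cite{SH} in their proof of Khintchine's theorem.
\end{rem}

The orbit of $i$ may approach $\infty$ tangentially, far from the imaginary axis. The next proposition allows us to pass from one orbit to another.

\begin{prop}\label{two}
If $\im w\ge1$, then $V(F^N(w))-V(z_N)\to0$ as $N\to\infty$.
\end{prop}
\begin{proof}
Put $w_N=F^N(w)$ and $r=d(i,w)$. The segment $[z_N,w_N]$ lies in the hyperbolic disc of radius $r$ about $z_N$. The self-map $-1/A$ of $\Cp$ sends it into the hyperbolic disc of radius $r$ about $-1/A(z_N)$. By (H3), the mean value of $-1/A$ on the segment also lies in that disc. Therefore (H2) gives
\[
|h(w_N)-h(z_N)|\ge e^{-r}\frac{|w_N-z_N|}{|A(z_N)|},\qquad
|W(w_N)-W(z_N)|\le e^{2r}\frac{|w_N-z_N|}{|z_N|\,|A(z_N)|}.
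\]
By (\ref{abel}) and $\im w_N\le e^ry_N$, we have $|h(w_N)-h(z_N)|=O(1+\log y_N)$. Hence
\[
|W(w_N)-W(z_N)|=O\Big(\frac{1+\log y_N}{|z_N|}\Big),
\]
which tends to $0$ because $y_N\le|z_N|\to\infty$.
\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{mainA}
The measure $\mu$ is recurrent if
\begin{equation}\label{test}
\int_1^\infty \im\frac{1}{iy-F_\mu(iy)}\,\frac{dy}{y}=\infty,
\end{equation}
and transient otherwise.
\end{thm}
\begin{proof}
The integrand is nonnegative, and its integral over $[1,Y]$ equals $V(iY)$.

Suppose first that $\sum_n H(z_n)<\infty$. Then $V^*=\sup_NV(z_N)$ is finite by (\ref{green}). For $Y\ge1$ we have $|K(t,iY)|\le Y$, and so
\[
d(iY,F(iY))\le s(iY)\le|\beta|+\rho(\R).
\]
Thus (\ref{green}) gives $V(iY)\le V(F^N(iY))+C$, with $C$ independent of $Y$ and $N$. Letting $N\to\infty$ and using Proposition \ref{two}, we get $V(iY)\le V^*+C$. So the integral in (\ref{test}) is finite.

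Conversely, suppose that the integral is finite. We write the Nevanlinna representation $-1/A(z)=a_0+a_1z+\int K(t,z)\kappa(dt)$, so that
\[
\frac1y\im\frac{-1}{A(iy)}=a_1+\int_\R\frac{1+t^2}{t^2+y^2}\,\kappa(dt).
\]
Since $\int_1^\infty (t^2+y^2)^{-1}dy\asymp(1+|t|)^{-1}$, we have $a_1=0$ and $\int|t|\,\kappa(dt)<\infty$. Hence, for some $a\in\R$,
\begin{equation}\label{Brep}
\frac{-1}{A(z)}=a+\int_\R\frac{1+t^2}{t-z}\,\kappa(dt).
\end{equation}
For $t\neq0$,
\[
\im\int_i^z\frac{d\zeta}{\zeta(t-\zeta)}=\frac1t\Big[\arg\zeta-\arg(\zeta-t)\Big]_{\zeta=i}^{\zeta=z}.
\]
If $\im z\ge1$, the modulus of this expression is at most $2\min(1,\pi/|t|)$. By continuity the bound $2$ holds for $t=0$. It follows that $V$ is bounded on $\{\im z\ge1\}$. By (\ref{green}), $\sum_n H(z_n)<\infty$. Proposition \ref{dict} completes the proof.
\end{proof}

\begin{cor}\label{chungfuchs}
If $\liminf_{y\to\infty}|F_\mu(iy)-iy|=0$, then $\mu$ is recurrent. In particular, every law with mean zero is recurrent.
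\end{cor}
\begin{proof}
In the transient case, (\ref{Brep}) shows that $1/A(iy)$ is bounded for $y\ge1$. For the second assertion, note that
\begin{equation}\label{mean}
A(iy)=-\frac{1}{iyG_\mu(iy)}\int_\R\frac{iy\,t}{iy-t}\,\mu(dt)\longrightarrow-\int_\R t\,\mu(dt)
\end{equation}
whenever $\mu$ has a first moment.
\end{proof}

\section{The hyperbolic step}\label{step}
For $x\ge1$ we put
\[
M(x)=M_\rho(x)=1+\int_\R\min(|t|,x)\,\rho(dt).
\]
The function $M$ is nondecreasing, and $M(x)/x$ decreases to $0$. In particular $M(2x)\le2M(x)$.

\begin{defi}
We say that $(\beta,\rho)$ satisfies (C$+$) if
\begin{equation}\label{cplus}
\int_{(1,\infty)}\Big(\frac{t}{M(t)}\Big)^2\rho(dt)<\infty
\end{equation}
and if, in the case $\int|t|\,\rho(dt)<\infty$, we also have $\beta-\int t\,\rho(dt)>0$. We say that it satisfies (C$-$) if $(-\beta,\check\rho)$ satisfies (C$+$), where $\check\rho$ is the image of $\rho$ under $t\mapsto-t$.
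\end{defi}

The pair $(-\beta,\check\rho)$ corresponds to the map $-\overline{F(-\bar z)}$ and to the reflection of $\mu$. So it suffices to study (C$+$). We shall often use the elementary estimate
\begin{equation}\label{Kbound}
|K(t,z)|\le C\Big(\frac1x+\min(|t|,x)\Big)\quad\text{if } |z|\le4x \text{ and } |t-z|\ge c\max(|t|,x).
\end{equation}

We begin by measuring how much the step decreases in one iteration.

\begin{prop}\label{loss}
Let $w_n=F^n(w)$, $v_n=\im w_n$, $s_n=s(w_n)$ and
\[
D_n=|w_n-\overline{w_{n+1}}|^2\int_\R\frac{\tau(dt)}{|t-w_n|^2|t-w_{n+1}|^2}.
\]
Then
\begin{equation}\label{lossineq}
\frac{v_n}{v_{n+2}}\,D_n\le1-\frac{s_{n+1}^2}{s_n^2}\le D_n .
\end{equation}
\end{prop}
\begin{proof}
Put $p(t)=(t-w_n)^{-1}$ and $q(t)=(t-\overline{w_{n+1}})^{-1}$. Consider the vectors $P=(1,p)$ and $Q=(1,q)$ in $\mathbb C\oplus L^2(\tau)$. By (\ref{diff}),
\[
\|P\|^2=\frac{v_{n+1}}{v_n},\qquad \|Q\|^2=\frac{v_{n+2}}{v_{n+1}},\qquad \langle P,Q\rangle=\frac{w_{n+2}-w_{n+1}}{w_{n+1}-w_n}.
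\]
Hence $s_{n+1}^2/s_n^2=|\langle P,Q\rangle|^2/(\|P\|^2\|Q\|^2)$. Also $D_n=\|P-Q\|^2$. Now
\[
\|P\|^2\|Q\|^2-|\langle P,Q\rangle|^2=D_n+\|p\|^2\|q\|^2-|\langle p,q\rangle|^2\ge D_n .
\]
The left-hand side also equals $\|P\|^2\operatorname{dist}(Q,\mathbb CP)^2$, which is at most $\|P\|^2D_n$. Since $\|Q\|\ge1$, both inequalities follow.
\end{proof}

\begin{rem}
It is a known principle that summability of the hyperbolic distortion decides whether orbits approach each other; see \cite{BEFRS}. The task here is to evaluate $\sum D_n$ without knowing the orbit.
\end{rem}

\begin{prop}\label{nec}
If $b>0$, then {\rm(C$+$)} holds.
\end{prop}
\begin{proof}
By Theorem \ref{pom}, $A(z_n)/y_n\to b$. Consider the positive harmonic function $u=\re\sqrt A$. For all large $n$ we have
\[
y_n<x_n,\qquad \tfrac b2y_n\le x_{n+1}-x_n\le2by_n,\qquad y_{n+1}\le2y_n,\qquad u(z_n)\ge c\sqrt{y_n}.
\]

We first bound $y_N$ from above, for large $N$. The polygonal line through $z_N,z_{N+1},\dots$ is a graph over $[x_N,\infty)$, lying below the diagonal $\im z=\re z$. The hyperbolic steps are bounded and $y_n$ increases, so (H2) and (H3) give $u\ge c\sqrt{y_N}$ on this graph. Let $\Omega$ be the part of $\{\re z>x_N\}$ above the graph. The harmonic function
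\[
\omega(z)=1-\frac2\pi\arg(z-x_N)
\]
takes values in $[0,1]$ on $\Omega$ and vanishes on its vertical side. Thus $u-c\sqrt{y_N}\,\omega$ is bounded below in $\Omega$ and nonnegative on its finite boundary. By the Phragm\'en--Lindel\"of principle it is nonnegative in $\Omega$. At the point $\zeta_N=(2+2i)x_N\in\Omega$ we obtain
\begin{equation}\label{lower}
\re\sqrt{A(\zeta_N)}\ge c\sqrt{y_N},
\end{equation}
with $c$ independent of $N$. By (\ref{Kbound}), $|A(\zeta_N)|\le CM(x_N)$. Hence $y_N\le CM(x_N)$.

If $\int|t|\,\rho(dt)<\infty$, then $A(\zeta_N)\to\beta-\int t\,\rho(dt)$ by (\ref{Kbound}) and dominated convergence. By (\ref{lower}) this real number is positive.

It remains to prove (\ref{cplus}). We apply Proposition \ref{loss} to the orbit $z_n$. Since $s(z_n)\to b>0$ and $y_{n+2}/y_n\to1$, we get $\sum D_n<\infty$. For $t\in[x_n,x_{n+1}]$, both $|t-z_n|$ and $|t-z_{n+1}|$ are at most $Cy_n$, while $|z_n-\overline{z_{n+1}}|\ge2y_n$. Therefore, for large $n$,
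\[
D_n\ge c\,\frac{\tau([x_n,x_{n+1}])}{y_n^2}\ge c\int_{[x_n,x_{n+1}]}\frac{\tau(dt)}{M(t)^2}.
\]
Summing over $n$ gives (\ref{cplus}).
\end{proof}

For the converse we construct an orbit which follows the curve $y=M(x)$. This needs an estimate of $A$ near that curve.

\begin{prop}\label{Aest}
Assume {\rm(C$+$)}. There are constants $0<c_0\le C_0$ with the following property. For every $\delta>0$ there is $X_\delta$ such that
\[
I(z)\le1,\qquad c_0M(x)\le\re A(z)\le|A(z)|\le C_0M(x)
\]
on the region $\Omega_\delta=\{z=x+iy:\ x\ge X_\delta,\ \delta M(x)\le y\le x\}$.
\end{prop}
\begin{proof}
Fix $\delta$, and let $x\to\infty$ with $\delta M(x)\le y\le x$. Put $J=(x/2,2x)$. By (\ref{cplus}), $\tau(J)=o(M(x)^2)$. So $J$ contributes at most $\tau(J)/y^2=o(1)$ to $I(z)$, and at most $C\tau(J)/y=o(M(x))$ to $|A(z)|$. For $t\notin J$ we have $|t-z|\ge\frac12\max(|t|,x)$. Dominated convergence then gives $I(z)\to0$. Also (\ref{Kbound}) gives $|A(z)|\le CM(x)$ for large $x$, with $C$ independent of $\delta$.

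If $M$ is bounded, dominated convergence gives $A(z)\to\beta-\int t\,\rho(dt)>0$, and we are done.

Suppose that $M$ is unbounded. For $t\ge1$ we have $\min(t,x)/M(x)\le t/M(t)$. The right-hand side is $\rho$-integrable on $(1,\infty)$ by (\ref{cplus}). Hence
\begin{equation}\label{light}
\int_{(0,\infty)}\min(t,x)\,\rho(dt)=o(M(x)).
\end{equation}
Thus the whole positive half-line contributes $o(M(x))$ to $A(z)$. For $t\le0$, using $y\le x$,
\[
\re K(t,z)=\re\frac{|t|z-1}{z+|t|}\ge\frac{|t|x}{2(x+|t|)}-\frac1x\ge\frac14\min(|t|,x)-\frac1x .
\]
Together with (\ref{light}), this gives $\re A(z)\ge(\frac14-o(1))M(x)$.
\end{proof}

\begin{prop}\label{suf}
If {\rm(C$+$)} holds, then $F$ has positive step.
\end{prop}
\begin{proof}
Define
\[
\Lambda(x)=M(x)\int_\R\frac{\tau(dt)}{((t-x)^2+M(x)^2)^2}.
\]
We claim that $\Lambda$ is integrable on $[2,\infty)$. Where $x/2<t<2x$ we have $M(x)\asymp M(t)$, and integration in $x$ gives at most $C/M(t)^2$. Elsewhere we use $M(x)\le Cx$, and integration in $x$ gives at most
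\[
C\int_2^\infty \frac{x\,dx}{\max(|t|,x)^{4}}\le \frac{C}{1+t^2}.
\]
The first bound is $\tau$-integrable on $(1,\infty)$ by (\ref{cplus}), and the second is $\tau$-integrable on $\R$. This proves the claim.

Take $\delta=c_0/(4C_0)$. Let $w_n=\xi_n+iv_n$ be the orbit of $w_0=\xi_0+iM(\xi_0)$, where $\xi_0$ is large, and put $s_n=s(w_n)$. Then $w_0\in\Omega_\delta$, and Proposition \ref{Aest} gives $c_0/2\le s_0\le C_0$. We prove by induction that
\begin{equation}\label{ind}
w_n\in\Omega_\delta,\qquad \xi_n\ge\xi_0,\qquad v_n\ge2\delta M(\xi_n),\qquad s_n\ge s_0/2 .
\end{equation}
This holds for $n=0$. Assume it for all $j\le n$. For these $j$, Proposition \ref{Aest} gives
\begin{equation}\label{incr}
c_0M(\xi_j)\le\xi_{j+1}-\xi_j\le C_0M(\xi_j),\qquad
v_{j+1}\le2v_j\le\frac{2|A(w_j)|}{s_j}\le\frac2\delta M(\xi_j).
\end{equation}
Since $M(x)=o(x)$ and $\xi_0$ is large, it follows that $\xi_{j+1}\le2\xi_j$ and $v_{j+1}\le\xi_{j+1}$. Also
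\[
v_{n+1}\ge v_n\ge2\delta M(\xi_n)\ge\delta M(\xi_{n+1}).
\]
Thus $w_{n+1}\in\Omega_\delta$. As $s_{n+1}\le s_0\le C_0$, the lower bound improves to
\[
v_{n+1}\ge\frac{|A(w_{n+1})|}{2s_{n+1}}\ge2\delta M(\xi_{n+1}).
\]

Now let $j\le n$ and $x\in[\xi_j,\xi_{j+1}]$. By (\ref{ind}) and (\ref{incr}), $|w_j-\overline{w_{j+1}}|\le CM(x)$, and both $|t-w_j|^2$ and $|t-w_{j+1}|^2$ are at least $c((t-x)^2+M(x)^2)$. Hence $D_j\le CM(x)\Lambda(x)$. Averaging over $x$ and using (\ref{incr}), we get
\[
\sum_{j\le n}D_j\le C\int_{\xi_0}^\infty\Lambda(x)\,dx .
\]
The constant depends only on $c_0$ and $C_0$, so the right-hand side is at most $3/4$ for large $\xi_0$. By (\ref{lossineq}),
\[
s_{n+1}^2\ge s_0^2\Big(1-\sum_{j\le n}D_j\Big)\ge s_0^2/4 .
\]
This completes the induction. The step does not tend to $0$ along this orbit, so $b\neq0$.
\end{proof}

Propositions \ref{dict}, \ref{nec} and \ref{suf}, together with reflection, give the second main theorem.

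\begin{thm}\label{mainB}
A parabolic map {\rm(\ref{nev})} has positive hyperbolic step if and only if {\rm(C$+$)} or {\rm(C$-$)} holds. Equivalently, $\mu$ has the ratio limit property if and only if both conditions fail.
\end{thm}

\section{Comparison with classical random walks}\label{classical}
In this section $X$ is a classical random variable with law $\mu$. We recall the criterion of Spitzer, extended to the real line by Ornstein \cite{Orn} and Stone \cite{Sto}. A non-lattice classical random walk, whose step has characteristic function $\phi$, is recurrent if and only if
\[
\int_{-1}^1\re\frac1{1-\phi(\theta)}\,d\theta=\infty .
\]

\begin{thm}\label{classA}
Let $\mathbf e$ be a standard exponential variable independent of $X$. The monotone random walk with law $\mu$ is recurrent if and only if the classical random walk with steps distributed as $\mathbf eX$ is recurrent.
\end{thm}
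\begin{proof}
The law of $\mathbf eX$ is non-lattice, and $\phi(\theta)=\int(1-i\theta t)^{-1}\mu(dt)$. For $\theta=-1/y$ with $y>0$, this equals $iy/F(iy)$. Hence
\[
\re\frac1{1-\phi(\theta)}=1+y\im\frac1{iy-F(iy)}.
\]
The left-hand side is even in $\theta$, and $d\theta=dy/y^2$. So the classical criterion is exactly (\ref{test}).
\end{proof}

To interpret Theorem \ref{mainB}, we must replace $\rho$ by $\mu$. The two tails have to be compared separately, since one may be much heavier than the other.

\begin{prop}\label{tails}
For all large $x$, with $J=(x/2,4x)$,
\[
\mu([x,2x])\le C\rho(J),\qquad \rho([x,2x])\le C\mu(J).
\]
The same holds on the negative half-line.
\end{prop}
\begin{proof}
Let $\Delta$ be the closed disc with diameter $[3x/4,3x]$, and put $f(z)=x^{-4}(z-3x/4)^2(z-3x)^2$. Then $f\ge c$ on $[x,2x]$, and $|f(z)|\le C(\im z/x)^2$ on $\partial\Delta$. We use the integral formulas for $G=G_\mu$ and $F$ in both half-planes. On $\partial\Delta$,
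\[
|G(z)|\le\frac1{|\im z|},\qquad |K(t,z)|+|F(z)|\le \frac{Cx^2}{|\im z|},
\]
because $K(t,z)=z+(1+z^2)/(t-z)$. So Fubini's theorem and Cauchy's formula give
\[
\int_{\Delta\cap\R} f\,d\mu=\frac1{2\pi i}\oint_{\partial\Delta} fG\,dz,\qquad
\int_{\Delta\cap\R} f\,d\tau=-\frac1{2\pi i}\oint_{\partial\Delta} fF\,dz .
\]

Write $F=F_0+F_1$, where $F_1=\int_JK(t,\cdot)\,\rho(dt)$. Then $F_0$ is holomorphic near $\Delta$, and $F_0(z)=z+o(x)$ on $\Delta$ by (\ref{Kbound}). Thus $1/F_0$ is holomorphic near $\Delta$, and we may subtract it from $G$ in the first contour integral. On $\partial\Delta$,
\[
|G-1/F_0|=|F_1G/F_0|\le \frac{Cx\,\rho(J)}{(\im z)^2}.
\]
This gives the first inequality.

Similarly write $G=G_0+G_1$, where $G_1(z)=\int_J(z-t)^{-1}\mu(dt)$. By dominated convergence, $zG_0(z)=1+o(1)$ uniformly on $\Delta$. So we may subtract $1/G_0$ from $F$ in the second contour integral. On $\partial\Delta$,
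\[
|F-1/G_0|=|G_1F/G_0|\le \frac{Cx^3\mu(J)}{(\im z)^2}.
\]
Hence $\tau([x,2x])\le Cx^2\mu(J)$, which is the second inequality. The last assertion follows by reflection.
\end{proof}

Let $S_n$ be the classical random walk with law $\mu$, and put $\Phi(x)=x/\E[\min(X^-,x)]$. We use two classical results.
\begin{itemize}
\item[(R1)] (Erickson \cite{Eri}.) If $\E|X|=\infty$, then $S_n\to-\infty$ almost surely if and only if $\E[\Phi(X);X>1]<\infty$.
\item[(R2)] (Kesten and Maller \cite{KM}.) If $S_n\to-\infty$ almost surely, then $\sum_n\Pb(S_n\ge0)<\infty$ if and only if $\E[\Phi(X)^2;X>1]<\infty$.
\end{itemize}

\begin{thm}\label{classB}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $(\beta,\rho)$ satisfies {\rm(C$+$)}.
\item[(2)] $\int_{(1,\infty)}(t/M_\mu(t))^2\mu(dt)<\infty$, and the mean of $\mu$ is negative if $\mu$ has a first moment.
\item[(3)] $\sum_n\Pb(S_n\ge0)<\infty$.
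\end{itemize}
Consequently, $F_\mu$ has zero step, and $\mu$ has the ratio limit property, if and only if
\[
\sum_n\Pb(S_n\ge0)=\sum_n\Pb(S_n\le0)=\infty .
\]
\end{thm}
\begin{proof}
Summing Proposition \ref{tails} over dyadic intervals gives $M_\mu\asymp M_\rho$. In particular, $\mu$ has a first moment if and only if $\rho$ has one. In that case the mean of $\mu$ is $-(\beta-\int t\,\rho(dt))$, by (\ref{mean}). The weight $(t/M(t))^2$ changes by a bounded factor on each dyadic interval. So a second dyadic summation shows that (1) and (2) are equivalent.

Condition (3) implies that $S_n<0$ eventually, and therefore that $S_n\to-\infty$. If $\E|X|<\infty$, then by the strong law, the Chung--Fuchs theorem and (R2), both (2) and (3) say that $\E X<0$ and $\E[(X^+)^2]<\infty$.

Let $\E|X|=\infty$. Since $t/M_\mu(t)\le\Phi(t)$, (R2) shows that (3) implies (2). Conversely, assume (2). The proof of (\ref{light}) gives $\E[\min(X^+,x)]=o(M_\mu(x))$, so $\Phi(t)\asymp t/M_\mu(t)$ for $t>1$. Then (R1) gives $S_n\to-\infty$, and (R2) gives (3).

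The last assertion follows from Theorem \ref{mainB} and reflection.
\end{proof}

\section{Inner functions and examples}\label{inner}
If $\rho$, or equivalently $\mu$, is singular, then $F$ has real boundary values almost everywhere. They define a generalized Boole transformation
\[
T(x)=x+\beta+\lim_{\varepsilon\downarrow0}\int_\R K(t,x+i\varepsilon)\,\rho(dt).
\]
These maps are the inner functions of $\Cp$ which preserve Lebesgue measure \cite{Let}. It is known \cite{Aar1, Aar2, DM} that $T$ is conservative if $\sum_n H(z_n)=\infty$, and totally dissipative otherwise. It is also known that ergodicity of $T$, exactness of $T$ and zero step are equivalent. Our theorems turn these facts into an explicit classification.

\begin{cor}
Let $\mu\ne\delta_0$ be singular. \\
(1) $T$ is conservative if and only if {\rm(\ref{test})} holds, that is, if and only if the classical walk with steps $\mathbf eX$ is recurrent. \\
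(2) $T$ is exact if and only if {\rm(C$+$)} and {\rm(C$-$)} both fail, that is, if and only if the classical walk with law $\mu$ spends infinite expected time in both half-lines.
\end{cor}

\begin{rem}
If $\mu$ has a first moment, Theorem \ref{classA} shows that $\mu$ is recurrent exactly when its first cumulant vanishes. In particular, every singular law with mean zero gives a conservative and exact transformation. This removes the assumption on the truncated variance made in \cite{Wan}.
\end{rem}

\begin{rem}\label{heavy}
Suppose that $\mu((-\infty,-x))\asymp x^{-\alpha}$ and $\mu((x,\infty))\asymp x^{-\alpha'}$ as $x\to\infty$, where $0<\alpha<1$ and $\alpha\le\alpha'$. By Proposition \ref{tails},
\[
\im A(iy)\ge \tfrac y2\,\rho(\{|t|>y\})\ge cy^{1-\alpha}
\]
for large $y$. Since $\im(-1/A)\le1/\im A$, the measure $\mu$ is transient. Moreover $M_\mu(x)\asymp x^{1-\alpha}$, so the step is positive if and only if $\alpha'>2\alpha$. Thus positive step can occur even when both tails have infinite mean. For singular $\mu$ with $\alpha\le\alpha'\le2\alpha$, the map $T$ is exact and totally dissipative.
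\end{rem}

\begin{rem}
The factor $\mathbf e$ in Theorem \ref{classA} cannot be omitted. Shepp \cite{She} constructed symmetric recurrent classical walks with arbitrarily heavy tails, for instance with $\mu(\{|t|>x\})\ge x^{-1/2}$ for all large $x$. By the estimate in Remark \ref{heavy}, the monotone walk with such a law is transient.
\end{rem}

\end{document}
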